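\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\xs}{X^{\circledast}}
\newcommand{\ot}{\otimes}
\newcommand{\epito}{\twoheadrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Mod}{\mathbf{Mod}}
\DeclareMathOperator{\Syn}{Syn}
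\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{Existence and Finiteness of Syntactic Monoids in a Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ad\'amek, Milius and Urbat gave sufficient conditions for a language in a
symmetric monoidal closed category $\D$ to have a syntactic monoid, and for
this monoid to be finitely presentable when the language is regular. We give
exact conditions. In a monoidal biclosed category with a factorization system,
their stability condition implies that the syntactic monoid is the transition
monoid of the minimal automaton. Under a mild hypothesis on the outputs,
stability is also necessary for syntactic monoids to exist. If $\D$ is a
commutative variety and the inputs are arbitrary, their finiteness assumptions
are necessary as well. For finite alphabets we characterize, by identities of
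Cayley--Hamilton type, the linear varieties in which all regular languages have
syntactic monoids with finitely generated carrier. In particular, all rational
series over a commutative semiring have module-finite syntactic algebras iff
every element $x$ satisfies an equation $x^N=\sum_{i<N}c_ix^i$ with
$\sum_{i<N}c_i=1$. A counterexample shows that linearity cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

The syntactic monoid of a language can be computed from two-sided contexts or
from the minimal automaton, and it is finite iff the language is regular.
Ad\'amek, Milius and Urbat \cite{amu} lifted this part of algebraic automata
theory to a symmetric monoidal closed category $\D$. There a language is a
morphism $L\colon\xs\to Y$ out of the free monoid on an object $X$, and its
syntactic monoid $\Syn L$ is the smallest quotient monoid of $\xs$ through
which $L$ factorizes. Ordered monoids, idempotent semirings and Reutenauer's
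syntactic algebras \cite{reu} are instances. They proved the following.
\begin{enumerate}[label=(\arabic*)]
\item $\Syn L$ exists if the class of quotients has suitable closure properties
and $\D$ is \emph{stable}, i.e.\ the tensor product of two quotients is a
certain pushout \cite[Corollary 3.10]{amu}.
\item If $\D$ is a commutative variety of algebras or ordered algebras, then
$\Syn L$ is given by the syntactic congruence, and it is the transition monoid
of the minimal automaton \cite[Theorems 3.14, 3.18, 4.7]{amu}.
\item If, in addition, finitely presentable algebras are closed under
subobjects, quotients and finite products, then $L$ is accepted by a finitely
presentable automaton iff the carrier of $\Syn L$ is finitely presentable
\cite[Theorem 5.6]{amu}.
\end{enumerate}
The goal of this paper is to determine which of these hypotheses are needed.

In Section~\ref{sec:syn} we treat (1) and (2) in a monoidal biclosed category,
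not necessarily symmetric, with a factorization system compatible with the
tensor product. Stability turns out to be a property of the output object $Y$,
and it yields both constructions in (2) without any reference to varieties.
Conversely, if $Y$ is weakly terminal and all languages with outputs in $Y$
have syntactic monoids, then $Y$ is stable (Theorem~\ref{thm:exist}). For
strong quotients stability is automatic. For other natural notions of quotient
it can fail: in the category of reflexive graphs there is a regular language
without a syntactic monoid.

In Section~\ref{sec:reg} we turn to (3). If all input objects $X$ are admitted,
its closure assumptions are necessary (Theorem~\ref{thm:arb}). The case of
finite alphabets is harder. Call $\D$ a \emph{Myhill variety} if every regular
language over a finite alphabet has a syntactic monoid with finitely generated
carrier. Modules over a commutative ring form a Myhill variety even if the ring
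is not Noetherian, so the assumptions of (3) are not the right ones here.

Section~\ref{sec:lin} settles this case for \emph{linear} varieties, those
whose terms can be represented faithfully as linear forms over a commutative
semiring. They include all examples of commutative varieties in \cite{amu},
as well as actions of commutative monoids, affine spaces and convex sets. For a
ternary term $f$ put $f_0=x$ and $f_{n+1}=f(f_n,y,z)$. We prove that a linear
variety is a Myhill variety iff for every $f$ it satisfies identities
\[
 f_N=t(f_0,\dots,f_{N-1})\qquad\text{and}\qquad t(x,\dots,x)=x
\]
for some $N\ge1$ and some term $t$ (Theorem~\ref{thm:lin}). The main step is an
analogue of Hilbert's basis theorem. It also shows that, for linear varieties
of finite signature, these identities are equivalent to the assumptions of (3).
The criterion does not extend to all commutative varieties
(Theorem~\ref{thm:counter}). In Section~\ref{sec:semi} we deduce for which
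commutative semirings all rational series have module-finite syntactic
algebras, and which finitely generated commutative semirings are Noetherian
(Theorem~\ref{thm:semi}).

\medskip
\textbf{Related work.}
Minimal automata in monoidal closed categories are due to Goguen \cite{gog}.
Colcombet and Petri\c{s}an \cite{cp} obtain the classical syntactic monoid as
the image of an initial biaction in a final one, and our use of two-sided
contexts follows that idea. Iwaniack \cite{iwa} extends their functorial
approach to toposes. Boja\'nczyk \cite{boj} and Beohar, Cruchten and Struth
\cite{bcs} give sufficient conditions for the existence of syntactic algebras
of monads. What is new in Section~\ref{sec:syn} is that a single condition is
responsible for existence and for both constructions, and that it is necessary.

The finiteness results for commutative rings and for finite semirings are
classical \cite{reu,br}. \'Esik and Maletti \cite{em} use Noetherian semirings
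in automata theory, with finite semirings and finitely generated commutative
rings as examples. Sen \cite{sen} studies a different chain condition, on
semiring congruences. Finite generation of the minimal automaton of a series is
a necessary condition for the success of the usual learning algorithms; see
Daviaud and Johnson \cite{dj} and Bertram, Luckhardt and Silva \cite{bls}.
Lenke, Milius, Urbat and Wi{\ss}mann \cite{lmuw} study recognition by
\emph{some} monoid with finitely generated carrier, which is weaker than finite
generation of the syntactic monoid, as their case of convex sets shows. For the
representation of entropic algebras in modules over semirings see Stronowski
\cite{str}. Our proofs use Sch\"utzenberger groups \cite{sch}, Hilbert's basis
theorem, and Thue's theorem that there are infinitely many square-free words
over three letters \cite{thue}.

\section{Preliminaries}\label{sec:pre}

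\begin{assumptions}\label{ass:global}
We fix a monoidal category $(\D,\ot,I)$ with countable coproducts which is
\emph{biclosed}, i.e.\ there are natural bijections
\[
 \D(A,[B,C])\;\cong\;\D(A\ot B,C)\;\cong\;\D(B,\langle A,C\rangle).
\]
We also fix a factorization system $(\E,\M)$ such that $\E$ consists of
epimorphisms and is closed under $\ot$. Associativity and unit isomorphisms are
suppressed.
\end{assumptions}

\begin{remark}\label{rem:basic}
\begin{enumerate}[label=(\arabic*)]
\item The tensor product preserves coproducts and epimorphisms in each
variable. The class $\E$ is closed under coproducts, and $\M$ contains all
split monomorphisms.
\item By adjunction, closure of $\E$ under $\ot$ is equivalent to the
preservation of $\M$ by all functors $[B,-]$ and $\langle A,-\rangle$.
\item There is a natural isomorphism
$[B,\langle A,C\rangle]\cong\langle A,[B,C]\rangle$, since both sides represent
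$\D(A\ot-\ot B,C)$.
\item The $(\E,\M)$-image of a morphism of monoids, or of actions of a monoid,
inherits that structure by diagonal fill-in.
\end{enumerate}
\end{remark}

\begin{example}\label{ex:var}
A variety of algebras or ordered algebras is \emph{commutative} if the
homomorphisms $A\to B$ always form a subalgebra $[A,B]$ of the power $B^{|A|}$.
Such a variety is symmetric monoidal closed with $I=\Psi1$, where $\Psi$ is the
free-algebra functor; see \cite[Section 2]{amu}. It satisfies our assumptions
with $\E$ the surjective homomorphisms and $\M$ the embeddings, i.e.\ the
injective (resp.\ order-reflecting) homomorphisms.
\end{example}

The following notions are those of \cite{gog,amu}. The free monoid on an object
$X$ is $\xs=\coprod_{n<\omega}X^{\ot n}$. We denote its multiplication by $m$
and its universal arrow by $\eta$.

\begin{definition}
A \emph{language} is a morphism $L\colon\xs\to Y$. A monoid morphism
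$e\colon\xs\to N$ \emph{recognizes} $L$ if $L$ factorizes through $e$, and it
is an \emph{$X$-generated monoid} if $e\in\E$. A \emph{syntactic monoid} of $L$
is an $X$-generated monoid $e_L\colon\xs\epito\Syn L$ which recognizes $L$ and
factorizes through every $X$-generated monoid recognizing $L$.
\end{definition}

The factorizing morphism is automatically a monoid morphism, because $e\ot e$
is an epimorphism.

\begin{definition}
An \emph{automaton} is an object $Q$ with morphisms $\delta\colon X\ot Q\to Q$,
$i\colon I\to Q$ and $f\colon Q\to Y$. The transpose of $\delta$ extends to a
monoid morphism $\tau_Q\colon\xs\to[Q,Q]$, that is, to a left action of $\xs$
on $Q$. Let $e_Q\colon\xs\to Q$ be $\tau_Q$ followed by evaluation at $i$. The
automaton \emph{accepts} the language $f\cdot e_Q$. Its \emph{transition
monoid} $\T(Q)$ is the $(\E,\M)$-image of $\tau_Q$.
\end{definition}

Thus $\T(Q)$ is an $X$-generated monoid recognizing the language accepted by
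$Q$.

\begin{remark}\label{rem:min}
We recall the \emph{minimal automaton} $\Min L$. The monoid $\xs$ acts from the
left on $\langle\xs,Y\rangle$; in element notation,
$(u\varphi)(x)=\varphi(xu)$. The transpose
$r_L\colon\xs\to\langle\xs,Y\rangle$ of $L\cdot m$, given by
$r_L(w)(x)=L(xw)$, is a morphism of actions. Factorize it as
\[
 \xs\xrightarrow{\ e\ }Q\xrightarrow{\ n\ }\langle\xs,Y\rangle,
 \qquad e\in\E,\ n\in\M .
\]
Then $\Min L$ is $Q$ with the induced action. Its initial state is the image of
the unit, and its output is $n$ followed by evaluation at the unit. It accepts
$L$, and $e_Q=e$.
\end{remark}

\section{Syntactic $\D$-Monoids and Stability}\label{sec:syn}

\begin{definition}
An object $Y$ is \emph{stable} if, for all $a\colon A\to A'$ and
$b\colon B\to B'$ in $\E$, every morphism $A\ot B\to Y$ which factorizes
through both $a\ot B$ and $A\ot b$ also factorizes through $a\ot b$.
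\end{definition}

All these factorizations are unique. Hence every object is stable iff $a\ot b$
is always the pushout of $a\ot B$ and $A\ot b$, which is the stability of $\D$
in the sense of \cite[Definition 3.7]{amu}.

\begin{lemma}\label{lem:stable}
An object $Y$ is stable iff $[b,Y]\in\M$ for all $b\in\E$.
\end{lemma}

\begin{proof}
A commutative square from $a$ to $[b,Y]$ is given by morphisms $A\to[B',Y]$ and
$A'\to[B,Y]$ whose transposes agree on $A\ot B$. A diagonal $A'\to[B',Y]$ is
the transpose of a factorization of this common composite through $a\ot b$.
Now use that $\M$ consists of the morphisms right orthogonal to $\E$.
\end{proof}

\begin{definition}
For a monoid $N$ and a morphism $f\colon N\to Y$, the \emph{context morphism}
$c_f\colon N\to\langle N,[N,Y]\rangle$ is the transpose, with respect to the
middle factor, of the multiplication $N\ot N\ot N\to N$ followed by $f$.
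\end{definition}

In element notation $c_L(u)$ is $(x,y)\mapsto L(xuy)$. So in a variety the
kernel of $c_L$ is the syntactic congruence of $L$.

\begin{lemma}\label{lem:context}
Let $c_L=n_0\cdot e_0$ with $e_0\in\E$ and $n_0\in\M$. Then $L$ factorizes
through $e_0$, and $e_0$ factorizes through every $X$-generated monoid
recognizing $L$.
\end{lemma}

\begin{proof}
The language $L$ is $c_L$ followed by evaluation at the two units. If
$e\colon\xs\epito N$ is an $X$-generated monoid and $L=f\cdot e$, then
\[
 n_0\cdot e_0=c_L=\langle e,[e,Y]\rangle\cdot c_f\cdot e ,
\]
because $e$ preserves the multiplication. Diagonal fill-in yields $h$ with
$h\cdot e=e_0$.
\end{proof}

Recall that $Y$ is \emph{weakly terminal} if every object has a morphism into
$Y$. This holds for every nonempty set, poset or reflexive graph, and for every
object of a category with a zero object.

\begin{theorem}\label{thm:exist}
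For an object $Y$ consider the following statements, where $X$ ranges over all
objects and $L$ over all languages $\xs\to Y$:
\begin{enumerate}[label=(\alph*)]
\item $Y$ is stable.
\item For every $L$, the image of $c_L$ is a quotient monoid of $\xs$, and it
is the syntactic monoid of $L$.
\item For every $L$, the transition monoid $\T(\Min L)$ is the syntactic monoid
of $L$.
\item Every $L$ has a syntactic monoid.
\end{enumerate}
Then (a) implies (b), (c) and (d). If $Y$ is weakly terminal, all four
statements are equivalent.
\end{theorem}

\begin{proof}
(1) Let $Y$ be stable. Write $F=\xs$, and let $Q=\Min L$ with $e$ and $n$ as in
Remark~\ref{rem:min}. Consider
\[
 j\;=\;\bigl([Q,Q]\xrightarrow{[Q,n]}[Q,\langle F,Y\rangle]
 \xrightarrow{[e,\langle F,Y\rangle]}[F,\langle F,Y\rangle]
 \cong\langle F,[F,Y]\rangle\bigr).
\]
The first morphism lies in $\M$ by Remark~\ref{rem:basic}(2). The second one is
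isomorphic to $\langle F,[e,Y]\rangle$, so it lies in $\M$ by
Lemma~\ref{lem:stable} and the same remark. Thus $j\in\M$.

Since $e$ and $n$ are morphisms of actions and $n\cdot e=r_L$, the transpose
$F\ot F\ot F\to Y$ of $j\cdot\tau_Q$ is $L\cdot m\cdot(F\ot m)$. Hence
$j\cdot\tau_Q=c_L$, and so $\tau_Q$ and $c_L$ have the same $\E$-part. This
$\E$-part is the monoid morphism $F\epito\T(Q)$, and by
Lemma~\ref{lem:context} it is the syntactic monoid of $L$. This proves (b) and
(c), each of which implies (d).

(2) Suppose that $Y$ is weakly terminal and (d) holds. Let $a\colon A\to A'$
and $b\colon B\to B'$ be in $\E$, and let $k\colon A\ot B\to Y$ factorize
through $a\ot B$ and $A\ot b$. Put $X=A+B$. Then $\xs=\coprod_w w(A,B)$, where
$w$ ranges over the words in two symbols and $w(A,B)$ is the corresponding
tensor product of copies of $A$ and $B$. Define $L\colon\xs\to Y$ to be $k$ on
the summand $A\ot B$. On every other summand let it be $w(a,b)$ followed by an
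arbitrary morphism $w(A',B')\to Y$.

The monoid morphisms $(a+B)^\circledast=\coprod_w w(a,B)$ and
$(A+b)^\circledast=\coprod_w w(A,b)$ lie in $\E$, and both recognize $L$.
Therefore $e_L$ factorizes through both of them. In particular, the
restrictions of $e_L\cdot\eta$ to $A$ and $B$ have the form $\alpha\cdot a$ and
$\beta\cdot b$. Write $L=f_L\cdot e_L$, and let $m_L$ be the multiplication of
$\Syn L$. Since $e_L$ is a monoid morphism, restriction to the summand $A\ot B$
gives
\[
 k=f_L\cdot m_L\cdot(\alpha\ot\beta)\cdot(a\ot b).
\]
Hence $Y$ is stable.
\end{proof}

\begin{corollary}\label{cor:global}
Suppose that every object is an $\M$-subobject of a weakly terminal object.
Then all languages in $\D$ have syntactic monoids iff $\D$ is stable.
\end{corollary}

\begin{proof}
An $\M$-subobject of a stable object is stable, by diagonal fill-in against
$a\ot b\in\E$. Now apply Theorem~\ref{thm:exist}.
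\end{proof}

\begin{corollary}\label{cor:strong}
In every monoidal biclosed category with countable coproducts and (strong epi,
mono)-factorizations, every language $L$ has a syntactic monoid with respect to
strong epimorphisms. It is both the image of $c_L$ and the transition monoid of
$\Min L$.
\end{corollary}

\begin{proof}
Right adjoints preserve monomorphisms, so Assumptions~\ref{ass:global} hold by
Remark~\ref{rem:basic}(2). If $b$ is an epimorphism, then so is every $Z\ot b$,
which means that $[b,Y]$ is a monomorphism. So every object is stable.
\end{proof}

\begin{example}
\begin{enumerate}[label=(\arabic*)]
\item In a commutative variety of algebras or ordered algebras, $[b,Y]$ is an
embedding for every surjective $b$. So all objects are stable, and
Theorem~\ref{thm:exist} contains both constructions of \cite{amu}.
Corollary~\ref{cor:strong} applies also to non-symmetric tensor products, such
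as that of bimodules over a ring.

\item Let $\D$ be the cartesian closed category of sets with a reflexive
symmetric adjacency relation, and let $\E$ consist of the surjective morphisms.
Take the discrete graph $X=\{a,b\}$ and the path $Y$ with vertices $0,1,2$. Let
$L(w)$ be the number of distinct letters in $w$. This language is accepted by a
four-state automaton, but it has no syntactic monoid.

Indeed, consider the monoid of subsets of $\{a,b\}$ under union. It recognizes
$L$ if we declare two subsets adjacent when they differ at most in $a$, and
also if we do so with $b$. So $e_L(\varepsilon)$ would be adjacent to $e_L(a)$
and to $e_L(b)$, and hence to $e_L(ab)$. But $L(\varepsilon)=0$ and $L(ab)=2$
are not adjacent.

\item Let $\D$ be the category of real Banach spaces and contractions with the
projective tensor product. Syntactic monoids with respect to strong
epimorphisms exist by Corollary~\ref{cor:strong}. Now let $\E$ consist of the
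maps with dense image, so that $\M$ consists of the isometric embeddings. For
$b=\frac12\id_{\mathbb R}$ the map $[b,\mathbb R]$ is not isometric. Hence some
language with outputs in $\mathbb R$ has no syntactic monoid.

\item The hypothesis of Corollary~\ref{cor:global} cannot be omitted. In the
chain $0<1$ with $\ot=\wedge$ and $\E$ the class of all morphisms, the only
language is $\id_1$, and it has a syntactic monoid. But the object $0$ is not
stable.
\end{enumerate}
\end{example}

\section{$\D$-Regular Languages}\label{sec:reg}

\begin{assumptions}
From now on $\D$ is a commutative variety of algebras or ordered algebras, as
in Example~\ref{ex:var}.
\end{assumptions}

A language $L$ is \emph{$\D$-regular} if some automaton with a finitely
presentable object of states accepts it. Consider the statements
\begin{enumerate}[label=(R\arabic*)]
\item $L$ is $\D$-regular;
\item $\Min L$ has a finitely presentable carrier;
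\item some monoid with a finitely presentable carrier recognizes $L$;
\item $\Syn L$ has a finitely presentable carrier.
\end{enumerate}
By \cite[Theorem 5.6]{amu} they are equivalent for all languages, provided that
the finitely presentable algebras are closed under subobjects, quotients and
finite products.

\begin{notation}
For a family $\varphi=(\varphi_x)_{x\in X_0}$ of endomorphisms of an algebra
$A$ and a word $w=x_1\cdots x_n$, put
$\varphi_w=\varphi_{x_1}\cdots\varphi_{x_n}$. We write $\T(\varphi)$ for the
subalgebra of $[A,A]$ generated by all $\varphi_w$.
\end{notation}

\begin{remark}\label{rem:lift}
Let $X=\Psi X_0$, in which case we speak of languages \emph{over the alphabet
$X_0$}. The transitions of an automaton $Q$ then form a family
$(\delta_x)_{x\in X_0}$ of endomorphisms, and $\T(Q)=\T(\delta)$. If $Q$ is
finitely generated, choose a surjection $\Psi n\epito Q$ and lift the initial
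state and the transitions along it. This yields an automaton on $\Psi n$
accepting the same language.

Moreover, evaluation at the initial state maps $\Syn L=\T(\Min L)$ onto
$\Min L$. So if the carrier of $\Syn L$ is finitely generated, then so is that
of $\Min L$, and $L$ is $\D$-regular.
\end{remark}

\begin{lemma}\label{lem:real}
Let $A$ be a nonempty finitely generated algebra with endomorphisms
$(\varphi_x)_{x\in X_0}$. There is a $\D$-regular language $L$, over an
alphabet obtained by adding finitely many letters to $X_0$, such that $A$ is a
retract of the algebra $\Min L$ and $\T(\varphi)$ is a quotient of the algebra
$\Syn L$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_r$ generate $A$, where $r\ge1$. Put $Q=A+I$ with injection
$\iota\colon A\to Q$, and take the generator $*$ of $I$ as the initial state.
For $x\in X_0$ put $\delta_x=\varphi_x+\id_I$. For $j=1,\dots,r$ add a letter
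whose transition $\delta_j$ satisfies $\delta_j\cdot\iota=\iota$ and
$\delta_j(*)=\iota(a_j)$. Let $Y=Q$ and $f=\id$, and let $L$ be the accepted
language. It is $\D$-regular by Remark~\ref{rem:lift}.

The morphism $e_Q$ is surjective. The morphism $Q\to[\xs,Y]$ sending a state to
its behaviour is split by evaluation at the empty word. Hence $Q=\Min L$ and
$\Syn L=\T(\delta)$. The morphism $\rho\colon Q\to A$ with $\rho\cdot\iota=\id$
and $\rho(*)=a_1$ is a retraction. The homomorphism $[Q,Q]\to[A,A]$,
$\psi\mapsto\rho\cdot\psi\cdot\iota$, sends $\delta_w$ to $\varphi_{w'}$, where
$w'$ is $w$ with the new letters deleted. So it maps $\T(\delta)$ onto
$\T(\varphi)$.
\end{proof}

\begin{theorem}\label{thm:arb}
The following statements are equivalent:
\begin{enumerate}[label=(\alph*)]
\item (R1)--(R4) are equivalent for all objects $X,Y$ and all languages
$\xs\to Y$.
\item Finitely presentable algebras are closed under subobjects, quotients and
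finite products.
\item Every subalgebra of $(\Psi n)^k$ is finitely generated, for all
$n,k<\omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
(c)$\Rightarrow$(b). The kernel congruence (resp.\ preorder) of a surjection
$\Psi n\epito A$ is a subalgebra of $(\Psi n)^2$, hence finitely generated. So
finitely generated algebras are finitely presentable. Furthermore, a nonempty
subalgebra of a finite product of finitely generated algebras is a quotient of
a subalgebra of some $(\Psi n)^k$.

(b)$\Rightarrow$(a) is \cite[Theorem 5.6]{amu}.

(a)$\Rightarrow$(c). Let $B$ be a nonempty subalgebra of $(\Psi n)^k$ with
$k\ge1$. Let $A$ be free on the generators of $\Psi n$ together with new
generators $x_1,\dots,x_k$. For $b\in B$ let $\varphi_b\colon A\to A$ fix
$\Psi n$ and send $x_j$ to the component $b_j$. By Lemma~\ref{lem:real} and
(a), the algebra $\T(\varphi)$ is finitely generated. Choose $b^0\in B$, and
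let $\pi\colon A\to\Psi n$ fix $\Psi n$ and send $x_j$ to $b^0_j$. The
homomorphism
\[
 [A,A]\to(\Psi n)^k,\qquad\psi\mapsto(\pi\psi(x_j))_{j\le k},
\]
sends $\id$ to $b^0$ and every $\varphi_{wb}$ to $b$. So it maps $\T(\varphi)$
onto $B$, and $B$ is finitely generated.
\end{proof}

This proof uses the alphabet $B$, which may be infinite. The rest of the paper
concerns finite alphabets.

\begin{definition}
$\D$ is a \emph{Myhill variety} if every $\D$-regular language over a finite
alphabet, with arbitrary output object, has a syntactic monoid with finitely
generated carrier.
\end{definition}

By Remark~\ref{rem:lift}, this property of $\Syn L$ then characterizes the
$\D$-regular languages over finite alphabets.

\begin{proposition}\label{prop:fin}
\begin{enumerate}[label=(\arabic*)]
\item $\D$ is a Myhill variety iff $\T(\varphi)$ is a finitely generated
algebra for every $n<\omega$ and every finite family $\varphi$ of endomorphisms
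of $\Psi n$.
\item (R1)--(R4) are equivalent for all languages over finite alphabets iff
$\D$ is a Myhill variety in which finitely generated algebras are finitely
presentable.
\end{enumerate}
\end{proposition}

\begin{proof}
In both parts necessity follows from Lemma~\ref{lem:real}, using in (2) that
retracts of finitely presentable objects are finitely presentable. For
sufficiency in (1), a $\D$-regular language is accepted by an automaton on some
$\Psi n$, and its syntactic monoid is a quotient of the transition monoid of
that automaton. In (2) we have (R1)$\Rightarrow$(R4) by assumption, and
(R4)$\Rightarrow$(R2)$\Rightarrow$(R1) by Remark~\ref{rem:lift}. Finally,
(R4)$\Rightarrow$(R3) is trivial, and (R3)$\Rightarrow$(R1) holds because a
monoid recognizing $L$ is an automaton accepting $L$ under left multiplication.
\end{proof}

\section{Linear Varieties}\label{sec:lin}

By an $n$-ary \emph{term} we mean an element of $\Psi n$. A term $t$ is
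\emph{idempotent} if $\D$ satisfies $t(x,\dots,x)=x$. Semirings have $0$ and
$1$.

\begin{definition}
$\D$ is \emph{linear} if there are a commutative semiring $S$ and injective
maps $\Psi n\to S^n$ $(n<\omega)$ which send the variables to the unit vectors
and turn substitution of terms into substitution of linear forms.
\end{definition}

We then identify a term with its vector of \emph{coefficients}. A term
$(c_1,\dots,c_r)$ acts on $(\Psi n)^k\subseteq S^{nk}$ by
$(v_1,\dots,v_r)\mapsto\sum_ic_iv_i$, and it is idempotent iff $\sum_ic_i=1$.
Substitution shows that products of coefficients are coefficients.

\begin{example}
The variety $\Mod(S)$ of modules over a commutative semiring $S$ is linear. So
are sets, posets, pointed sets and commutative semigroups (take $S=\mathbb N$),
actions of a commutative monoid $M$ (take $S=\mathbb N[M]$), affine spaces over
a commutative ring, and convex sets (take $S=\mathbb R_{\ge0}$).
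\end{example}

\begin{definition}
For a ternary term $f$ put $f_0=x$ and $f_{n+1}=f(f_n,y,z)$. The variety $\D$
has the \emph{Cayley--Hamilton property} if for every $f$ there are $N\ge1$ and
an idempotent $N$-ary term $t$ such that $\D$ satisfies
$f_N=t(f_0,\dots,f_{N-1})$.
\end{definition}

Suppose that $\D$ is linear and $f=(g,h,d)$. The coefficients of $x$ and $y$ in
$f_n$ are $g^n$ and $h_n=h(1+g+\dots+g^{n-1})$. So for $t=(c_0,\dots,c_{N-1})$
the above identity gives
\begin{equation}\label{eq:ch}
 g^N=\sum_{i<N}c_ig^i\qquad\text{and}\qquad h_N=\sum_{i<N}c_ih_i .
\end{equation}
By identifying variables, every coefficient occurs as such a $g$. Hence the
Cayley--Hamilton property implies the following condition.

\begin{assumptions}\label{ass:P}
In Sections~\ref{sec:transl} and~\ref{sec:basis} the variety $\D$ is linear and
satisfies:
\begin{itemize}
\item[(P)] for every coefficient $a$ there is an idempotent term
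$(c_0,\dots,c_{N-1})$, $N\ge1$, with $a^N=\sum_{i<N}c_ia^i$.
\end{itemize}
\end{assumptions}

Our plan is to divide the coefficients into finitely many classes, each an
affine space over a ring, and to apply Hilbert's basis theorem in each class.

\subsection{Translation groups}\label{sec:transl}

For $x,y\in S$ write $x\le y$ if $y=x+z$ for some $z$, and $x\sim y$ if
$x\le y\le x$. The preorder $\le$ is compatible with sums and products, so
$\sim$ is a semiring congruence. We denote the class of $x$ by $[x]$.

For a class $C$ let $Z_C$ be the set of all $z$ with $x+z\sim x$ for some, and
hence all, $x\in C$. It is closed under sums and downward closed. Every
$z\in Z_C$ defines a translation $\bar z\colon C\to C$. These translations act
transitively. Two of them that agree at some $x\in C$ are equal, because every
element of $C$ has the form $x+s$. So they form an abelian group $G_C$ acting
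simply transitively on $C$, the Sch\"utzenberger group of $C$. For $x,y\in C$
we write $y-x\in G_C$ for the translation taking $x$ to $y$.

Let $O$ be the set of coefficients of idempotent terms. Every $b\in O$ belongs
to a binary idempotent term $(b,b')$. The set $O$ is closed under products, and
it contains all partial sums of the coefficients of an idempotent term. For
$b\in O$ and $z\in Z_C$ we have $bz\le z$, and
\[
 x+bz=b(x+z)+b'x\qquad(x\in C).
\]
Hence $\bar z\mapsto\overline{bz}$ is a well-defined endomorphism $\hat b$ of
$G_C$. Let $\Lambda$ be the commutative ring of endomorphisms of
$\bigoplus_CG_C$ generated by all $\hat b$, $b\in O$. The map $b\mapsto\hat b$
preserves $0$, $1$ and products, and it preserves every sum of elements of $O$
whose value lies in $O$.

\begin{remark}\label{rem:affine}
\begin{enumerate}[label=(\arabic*)]
\item Idempotent terms act on $C$ as affine combinations. Indeed, if $(c_i)$ is
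idempotent and $x_i=x+z_i\in C$ with $x\in C$, then
$\sum_ic_ix_i=x+\sum_ic_iz_i$. So this element lies in $C$, and
\[
 \Bigl(\sum_ic_ix_i\Bigr)-x=\sum_i\hat c_i(x_i-x).
\]
\item For $s\in S$ there are well-defined $\Lambda$-linear maps
\[
 G_{[x]}\to G_{[x+s]},\ \bar z\mapsto\bar z,\qquad\text{and}\qquad
 G_{[x]}\to G_{[sx]},\ \bar z\mapsto\overline{sz}.
\]
They send $y-x$ to $(y+s)-(x+s)$ and to $sy-sx$, respectively. The first one
depends only on the two classes, and we call it \emph{canonical}.
\end{enumerate}
\end{remark}

\begin{notation}
Let $\Gamma$ be the set of all $\gamma\in\Lambda$ for which there is an
idempotent ternary term $t_\gamma$ whose coefficients have the images
$(1,\gamma,-\gamma)$ in $\Lambda$. On every class $C$ such a term acts by
\[
 t_\gamma(u,v,w)=u+\gamma(v-w).
\]
The set $\Gamma$ is an ideal of $\Lambda$. It contains $0$, and the terms
\[
 t_\gamma(t_{\gamma'}(u,v,w),v,w),\qquad t_\gamma(u,w,v),\qquad
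 b\,t_\gamma(u,v,w)+b'u
\]
witness that it contains $\gamma+\gamma'$, $-\gamma$ and $\hat b\gamma$.
Therefore
\[
 \Sigma=\{e+\gamma: e\text{ a positive integer},\ \gamma\in\Gamma\}
\]
is a multiplicative subset of $\Lambda$ (possibly containing $0$). We write
$x\approx y$ if $x\sim y$ and $y-x$ is annihilated by an element of $\Sigma$.
By Remark~\ref{rem:affine}(2), the relation $\approx$ is a semiring congruence
on $S$.
\end{notation}

\begin{lemma}\label{lem:idem}
\begin{enumerate}[label=(\arabic*)]
\item For every $b\in O$ some power of $\hat b(1-\hat b)$ lies in $\Gamma$.
\item The coefficients of an idempotent term become pairwise orthogonal
idempotents in the localization $\Sigma^{-1}\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute in $\Lambda$ and omit the hats. Put $a=bb'=b(1-b)$. By (P) we have
$\sum_{i<N}c_i(b^i-b^N)=0$ for some idempotent term $(c_i)$, that is,
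\begin{equation}\label{eq:ub}
 b'u_b=0,\qquad\text{where } u_b=\sum_{0\le i\le j<N}c_ib^j .
\end{equation}

(1) Enumerate the summands $c_ib^jb'$ of $b'u_b$ as $p_1,\dots,p_r$. They come
from elements of $O$, and their sum in $\Lambda$ is $0$. Iterate the term
$(b,b')$ along the complete binary tree of depth $2r$. The resulting term has
$\binom{2r}{r}\ge r$ positions with coefficient $a^r$. Substitute the terms
$(p_1,p_1'),\dots,(p_r,p_r')$ into $r$ of these positions. We obtain an
idempotent term with distinct positions having the coefficients
$a^rp_1,\dots,a^rp_r$.

Fix $l\le r$. Put the variable $v$ at the $l$-th of these positions, $w$ at the
other $r-1$ of them, and $u$ at all remaining positions. The coefficients of
$u,v,w$ in $\Lambda$ are then $1$, $a^rp_l$ and $-a^rp_l$. So
$a^rp_l\in\Gamma$. In particular $a^rc_ib^ib'\in\Gamma$, and hence
$a^{r+N}c_i\in\Gamma$, for all $i<N$. Summing over $i$ gives
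$a^{r+N}\in\Gamma$.

(2) We claim that the ideal $\Ann(a)+\Gamma$ contains a positive integer.
Otherwise it is contained in a prime ideal $\mathfrak p$ such that
$\Lambda/\mathfrak p$ has characteristic $0$. By (1), every element of $O$ is
$0$ or $1$ modulo $\mathfrak p$. Interchanging $b$ and $b'$ if necessary, we
may assume that $b\equiv1$. Then $u_b\equiv\sum_{i<N}(N-i)c_i$. This is
congruent to a positive integer, since each $c_i$ is $0$ or $1$ and their sum
is $1$. But $u_b\in\Ann(a)\subseteq\mathfrak p$ by \eqref{eq:ub}, a
contradiction.

Thus an element of $\Sigma$ annihilates $a$, and $b$ is idempotent in
$\Sigma^{-1}\Lambda$. If $c$ and $d$ are the coefficients at two distinct
positions of an idempotent term, then $c$, $d$ and $c+d$ lie in $O$, so all
three become idempotent. Hence $2cd=0$ in $\Sigma^{-1}\Lambda$, where $2$ is
invertible.
\end{proof}

\begin{lemma}\label{lem:per}
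\begin{enumerate}[label=(\arabic*)]
\item Let $x_0\le x_1\le\cdots$ be a sequence in $S$, and let
$(c_0,\dots,c_{N-1})$ be an idempotent term with
$x_{n+N}=\sum_{i<N}c_ix_{n+i}$ for all $n$. Then the sequence is eventually
periodic modulo $\approx$.
\item For every coefficient $a$ there are $k<l$ with $a^k\approx a^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $x_{n+N}\le\sum_ic_ix_{n+N-1}=x_{n+N-1}$. So all $x_n$ with
$n\ge N-1$ lie in one class $C$. For these $n$ let $d_n$ be the image of
$x_n-x_{N-1}$ in $\Sigma^{-1}G_C$. Then $d_{n+N}=\sum_i\hat c_id_{n+i}$ by
Remark~\ref{rem:affine}(1). Multiplying by $\hat c_i$ and using
Lemma~\ref{lem:idem}(2), we get $\hat c_id_{n+N}=\hat c_id_{n+i}$. So the
sequence $(\hat c_id_n)_n$ eventually has period $N-i$, and
$d_n=\sum_i\hat c_id_n$ eventually has period $N!$. Finally, $d_n=d_{n'}$ means
that $x_n\approx x_{n'}$.

(2) First let $c\in O$. Then $c\le1$, so the powers of $c$ decrease. Hence (P)
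gives $c^{M+1}\ge c^M$ for all large $M$.

Now write $a^N=\sum_{i<N}c_ia^i$ as in (P), and choose one $M\ge1$ with
$c_i^{M+1}\ge c_i^M$ for all $i$. Then
\[
 c_i^Ma^N\ge c_i^{M+1}a^i\ge c_i^Ma^i .
\]
Put $p=N!$. Multiplying by powers of $a$ and iterating, we obtain
$c_i^Ma^{n+p}\ge c_i^Ma^n$ for all $n\ge N$. Every monomial in the expansion of
$1=(\sum_ic_i)^{NM}$ is divisible by some $c_i^M$, so $1=\sum_is_ic_i^M$ for
suitable $s_i\in S$. It follows that $a^{n+p}\ge a^n$ for $n\ge N$. Thus the
sequence $x_j=a^{N+pj}$ is increasing. It satisfies a recurrence as in (1), by
(P) applied to the coefficient $a^p$.
\end{proof}

\subsection{A basis theorem}\label{sec:basis}

Fix a finite set $\Omega$ of terms. An \emph{$\Omega$-term} is a finite tree
composed of members of $\Omega$ and variables. A \emph{monomial} is a product
of coefficients of members of $\Omega$. The \emph{weight} of a node is the
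monomial read along the path from the root to that node. The coefficient of a
variable is the sum of the weights of the leaves which carry it. Let
$K_\Omega\subseteq S$ be the set of all coefficients of $\Omega$-terms. Since
variables can be relabelled freely, the sum of the weights of any set of
variable leaves lies in $K_\Omega$.

\begin{lemma}\label{lem:finite}
If $\D$ has the Cayley--Hamilton property, or if $\D=\Mod(S)$, then $K_\Omega$
meets only finitely many $\approx$-classes.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:per}(2) the monomials fall into a finite number $q$ of
$\approx$-classes. It suffices to show that each such class $\nu$ has one of
the following two properties: the number of variable leaves with weight in
$\nu$ is bounded over all $\Omega$-terms, or the multiples $n\nu$
($n\in\mathbb N$) form a finite subset of $S/{\approx}$.

If $\D=\Mod(S)$, then $2=1+1$ is a coefficient. So $2^k\approx2^l$ for some
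$k<l$, and every element of $S/{\approx}$ has finitely many multiples.

Now assume the Cayley--Hamilton property, and let $r\ge2$ bound the arities in
$\Omega$. Suppose that an $\Omega$-term has more than $r^q$ variable leaves with
weight in $\nu$, and mark these leaves. Call a node \emph{branching} if at
least two of its immediate subtrees contain marked leaves. Some path contains
more than $q$ branching nodes, since otherwise there would be at most $r^q$
marked leaves. So there are branching nodes $P$ and $P'$, with $P'$ properly
below $P$, whose weights $\mu$ and $\mu g$ satisfy $\mu g\approx\mu$. Here $g$
is the monomial read from $P$ to $P'$.

Choose a marked leaf below $P$ which is not below $P'$, and let $h$ be the
monomial read from $P$ to that leaf. In the subtree at $P$, replace the subtree
at $P'$ by $x$, the chosen leaf by $y$, and all other variables by $z$. This
gives a ternary term $(g,h,d)$ with $\mu h\in\nu$. The sequence
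$h_n=h(1+g+\dots+g^{n-1})$ is increasing, and $h_{n+i}=h_n+g^nh_i$. Hence
\eqref{eq:ch} yields
\[
 h_{n+N}=\sum_{i<N}c_ih_{n+i}\qquad\text{for all }n .
\]
By Lemma~\ref{lem:per}(1) the elements $h_n$ lie in finitely many
$\approx$-classes. Since $\mu h_n\approx n\cdot\mu h$, the class $\nu$ has
finitely many multiples.
\end{proof}

\begin{proposition}\label{prop:basis}
Suppose that $K_\Omega$ meets only finitely many $\approx$-classes, and let
$k<\omega$. Then every set $V\subseteq K_\Omega^k$ has a finite subset $V_0$
such that every element of $V$ is obtained by applying an idempotent term to
elements of $V_0$.
\end{proposition}

\begin{proof}
(1) \emph{Reduction of monomials.} Let $g$ be a coefficient of a member of
$\Omega$. By Lemma~\ref{lem:per}(2) there are $n$ and $p\ge1$ with
$g^n\sim g^{n+p}$. By (P) there is an idempotent term $(c_i)$ with
$g^{pN}=\sum_{i<N}c_ig^{pi}$. Make these choices for each $g$. Let
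$\Lambda_0\subseteq\Lambda$ be the subring generated by the finitely many
elements $\hat c_i$ that occur. Let $W_0$ be the finite set of monomials in
which each $g$ has exponent less than its number $n+pN$. For every monomial
$\mu'$ we have
\[
 \mu'g^{n+pN}=\sum_{i<N}c_i\,\mu'g^{n+pi},
\]
where the monomials on the right have smaller degree and are $\sim$-equivalent
to the left-hand side. By induction on the degree, every monomial $\mu$ can be
written as
\begin{equation}\label{eq:red}
 \mu=\sum_jd_j\nu_j\quad\text{with $(d_j)$ an idempotent term, }
 \hat d_j\in\Lambda_0,\ \nu_j\in W_0,\ \nu_j\sim\mu .
\end{equation}

(2) \emph{For every class $C$, the differences of the elements of
$K_\Omega\cap C$ lie in a finitely generated $\Lambda_0$-submodule of $G_C$.}
Let $R$ be the number of $\sim$-classes meeting $K_\Omega$; it is finite by
assumption. Let $H_C$ be the $\Lambda_0$-submodule generated by the following
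finitely many elements:
\begin{enumerate}[label=(\roman*)]
\item the translations $\bar\nu$ with $\nu\in W_0\cap Z_C$;
\item the canonical images in $G_C$ of the differences $\nu-\nu'$, where
$\nu\sim\nu'$ are elements of $W_0$ lying below the elements of $C$;
\item the differences of those elements of $C$ which are sums of at most $R$
elements of $W_0$.
\end{enumerate}
Write $x\in K_\Omega\cap C$ as a sum $\mu_1+\dots+\mu_s$ of weights of leaves.
The partial sums lie in $K_\Omega$ and increase, so their $\sim$-class changes
at most $R$ times. Let $y$ be the sum of those $\mu_l$ at which it changes.
Induction on the partial sums gives $y\sim x$. Every other summand $\mu$ lies
in $Z_C$, because adding it does not change the class of some partial sum of
$x$. For such a summand, \eqref{eq:red} gives
$\bar\mu=\sum_j\hat d_j\bar\nu_j\in H_C$ by (i). Hence $x-y\in H_C$.

Next replace, one at a time, each summand $\mu$ of $y$ by the element $\nu_1$
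from its representation \eqref{eq:red}. By Remark~\ref{rem:affine}, each step
changes the sum by the canonical image of
\[
 \mu-\nu_1=\sum_j\hat d_j(\nu_j-\nu_1),
\]
which lies in $H_C$ by (ii). So $x-y_0\in H_C$ for some $y_0\in C$ which is a
sum of at most $R$ elements of $W_0$. By (iii), the claim follows.

(3) \emph{Choice of $V_0$.} After splitting $V$ into finitely many parts, we
may assume that all its elements are componentwise $\approx$-equivalent. Then
$V\subseteq C_1\times\dots\times C_k$ for $\sim$-classes $C_1,\dots,C_k$, and
differences of elements of $V$ lie in $G_{C_1}\oplus\dots\oplus G_{C_k}$. Let
$H$ be the $\Lambda_0$-submodule which they generate. The ring $\Lambda_0$ is
Noetherian by Hilbert's basis theorem. So by (2) the module $H$ is generated by
the differences of the elements of a finite set $V_1\subseteq V$. By the
definition of $\approx$, some $e+\gamma\in\Sigma$ annihilates these generators.

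Enlarge $\Lambda_0$ by finitely many elements $\hat b$, $b\in O$, so that
$\gamma\in\Lambda_0$, and let $H$ now denote the submodule generated over the
enlarged ring. It is still generated by the differences from $V_1$, and it is
annihilated by $e+\gamma$. Put $\Gamma_0=\Gamma\cap\Lambda_0$. Then
$H/\Gamma_0H$ is a finitely generated module over the ring
$\Lambda_0/(\Gamma_0+e\Lambda_0)$. This ring is finite: by
Lemma~\ref{lem:idem}(1) it is generated by finitely many elements which are
integral over $\mathbb Z/e\mathbb Z$. Thus $H/\Gamma_0H$ is finite.

Consequently there is a finite set $V_0$ with $V_1\subseteq V_0\subseteq V$
such that every $v\in V$ satisfies $v-v_0\in\Gamma_0H$ for some $v_0\in V_0$.
This means that
\[
 v=v_0+\sum_l\gamma_l(v_l-w_l)\qquad\text{with }\gamma_l\in\Gamma_0
 \text{ and }v_l,w_l\in V_1 .
\]
So $v$ is obtained from $v_0$ by applying the operations
$t_{\gamma_l}(-,v_l,w_l)$ in succession.
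\end{proof}

\subsection{Linear Myhill varieties}

\begin{theorem}\label{thm:lin}
For a linear variety $\D$ the following statements are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\D$ is a Myhill variety.
\item Every endomorphism $\varphi$ of every $\Psi n$, $n<\omega$, satisfies
$\varphi^N=t(\id,\varphi,\dots,\varphi^{N-1})$ for some $N\ge1$ and some
term $t$.
\item $\D$ has the Cayley--Hamilton property.
\end{enumerate}
If the signature of $\D$ is finite, they are also equivalent to the statements
of Theorem~\ref{thm:arb}.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). By Proposition~\ref{prop:fin}(1) the algebra generated by
the powers of $\varphi$ is finitely generated. Hence finitely many of these
powers generate it.

(b)$\Rightarrow$(c). Given $f$, let $\varphi$ be the endomorphism of
$\Psi\{x,y,z\}$ which sends $x$ to $f(x,y,z)$ and fixes $y$ and $z$. Then
$\varphi^n(x)=f_n$. Evaluating the equation in (b) at $x$ gives
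$f_N=t(f_0,\dots,f_{N-1})$. Evaluating it at $y$ shows that $t$ is idempotent.

(c)$\Rightarrow$(a). Let $\varphi=(\varphi_a)$ be a finite family of
endomorphisms of $\Psi\{x_1,\dots,x_n\}$, and let $\Omega$ consist of the terms
$\varphi_a(x_j)$. Every $\varphi_w(x_j)$ is an $\Omega$-term. So under
$[\Psi n,\Psi n]\cong(\Psi n)^n\subseteq S^{n^2}$ all $\varphi_w$ lie in
$K_\Omega^{n^2}$. Condition (P) holds by \eqref{eq:ch}. By
Lemma~\ref{lem:finite} and Proposition~\ref{prop:basis}, finitely many of the
$\varphi_w$ generate $\T(\varphi)$. Now apply Proposition~\ref{prop:fin}(1).

Finally, let the signature be finite and let $\Omega$ consist of the basic
operations. Then $(\Psi n)^k\subseteq K_\Omega^{nk}$. So (c) implies, in the
same way, that every subalgebra of $(\Psi n)^k$ is finitely generated.
Conversely, the latter property implies (a) by Proposition~\ref{prop:fin}(1).
\end{proof}

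\begin{example}
\begin{enumerate}[label=(\arabic*)]
\item For modules or affine spaces over a commutative ring, a term $f=(g,h,d)$
satisfies $f_2=(1+g)f_1-gf_0$. So these are Myhill varieties. Modules over a
non-Noetherian ring show that the last claim of Theorem~\ref{thm:lin} needs a
finite signature.
\item For actions of a commutative monoid $M$, the idempotent terms are the
variables. So they form a Myhill variety iff every element of $M$ has finitely
many powers.
\item Commutative semigroups and convex sets do not form Myhill varieties. The
Cayley--Hamilton property fails for $f=x+y$ and for $f=\frac12x+\frac12y$,
respectively.
\end{enumerate}
\end{example}

The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) did not use linearity. The
remaining one fails without it.

\begin{theorem}\label{thm:counter}
There is a commutative variety of finite signature which is not a Myhill
variety, although every endomorphism of every $\Psi n$, $n<\omega$, has only
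finitely many distinct powers.
\end{theorem}

\begin{proof}
(1) Take a binary product and a constant $0$. For a word $w=x_1\cdots x_k$
write $wz$ for $x_1(x_2(\cdots(x_kz)))$. Let $\D$ be given by the identities
\[
 0x=x0=(xy)z=0,\qquad wwz=0\quad(\text{$w$ a nonempty word of variables}).
\]
It is commutative, since $(xy)(uv)=0=(xu)(yv)$ and $00=0$.

The free algebra on a set $G$ consists of $0$ and the expressions $wg$, where
$g\in G$ and $w$ is a possibly empty square-free word over $G$. The product of
$h\in G$ and $wg$ is $(hw)g$ if $hw$ is square-free, and all other products are
$0$. Indeed, this algebra satisfies the identities, and they reduce every term
to one of these forms.

(2) Let $G$ be finite and let $\varphi$ be an endomorphism of $\Psi G$. Define
a self-map $\tau$ of $G\cup\{0\}$ by $\varphi(g)=w_g\,\tau(g)$ if
$\varphi(g)\neq0$, and by $\tau(g)=0$ otherwise. Choose $p\ge1$ with
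$\tau^{2p}=\tau^p$. It suffices to show that for each $g\in G$ there are only
finitely many elements $\varphi^k(g)$. We may assume that none of them is $0$.
By induction on $k$,
\[
 \varphi^k(g)=u_1u_2\cdots u_k\,\tau^k(g)\qquad\text{with }
 u_j=\varphi^{k-j}(w_{\tau^{j-1}(g)}),
\]
where $\varphi$ is applied letter by letter. Since this is never $0$, all
powers of $\varphi$ send the letters of the words $w_{\tau^{j}(g)}$ to
generators. So $u_j=\tau^{k-j}(w_{\tau^{j-1}(g)})$. For $k\ge4p$ it follows
that
\[
 u_{p+1}\cdots u_{2p}=u_{2p+1}\cdots u_{3p}.
\]
By square-freeness these words are empty. Hence $w_{\tau^j(g)}$ is empty for
all $j\ge p$, and the length of $\varphi^k(g)$ is bounded.

(3) For $g\in\{a,b,c\}$ let $\varphi_g$ be the endomorphism of
$\Psi\{a,b,c,x\}$ which fixes $a,b,c$ and sends $x$ to $gx$. Then
$\varphi_w(x)=w^{\mathrm{rev}}x$, so by Thue's theorem there are infinitely
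many distinct $\varphi_w$. They all fix $a$, and $a$ is neither $0$ nor a
product. Since the operations of $\T(\varphi)$ are pointwise, no $\varphi_w$ is
a value of a basic operation of this algebra. So every generating set of
$\T(\varphi)$ contains all $\varphi_w$. By Proposition~\ref{prop:fin}(1), $\D$
is not a Myhill variety.
\end{proof}

\section{Modules over a Semiring}\label{sec:semi}

Let $S$ be a commutative semiring and $\D=\Mod(S)$. By Remark~\ref{rem:lift},
the $\D$-regular languages over a finite alphabet $X_0$ with $Y=S$ are the
rational series $L\colon X_0^*\to S$. Here $\Syn L$ is the syntactic algebra of
$L$, and $\Min L$ is the module spanned by the derivatives $u\mapsto L(uw)$,
$w\in X_0^*$. The semiring $S$ is \emph{Noetherian} if submodules of finitely
generated $S$-modules are finitely generated.

\begin{theorem}\label{thm:semi}
For a commutative semiring $S$ the following statements are equivalent:
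\begin{enumerate}[label=(\alph*)]
\item $\Mod(S)$ is a Myhill variety.
\item The syntactic algebra of every rational series over $S$ is a finitely
generated $S$-module.
\item The minimal automaton of every rational series over $S$ in two letters is
a finitely generated $S$-module.
\item For every $x\in S$ there are $N\ge1$ and $c_0,\dots,c_{N-1}\in S$ with
\[
 \sum_{i<N}c_i=1\qquad\text{and}\qquad\sum_{i<N}c_ix^i=x^N .
\]
\end{enumerate}
If $S$ is finitely generated as a semiring, they hold iff $S$ is Noetherian.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(c) follows from
Remark~\ref{rem:lift}.

(c)$\Rightarrow$(d). Given $x\in S$, consider the rational series
$L=ba^*+ab(xa)^*$ in the letters $a,b$. It satisfies $L(ba^n)=1$ and
$L(aba^n)=x^n$, and it vanishes on all other words. Finitely many derivatives
generate $\Min L$. So there are $N\ge1$ and scalars $d_w$ with
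\[
 L(ua^N)=\sum_{|w|<N}d_w\,L(uw)\qquad\text{for all words }u .
\]
For $u=b$ and $u=ab$ only the words $w=a^i$ contribute. Putting $c_i=d_{a^i}$,
we get $1=\sum_ic_i$ and $x^N=\sum_ic_ix^i$.

(d)$\Rightarrow$(a). Statement (d) is condition (P) for $\Mod(S)$. So
Lemma~\ref{lem:finite} and Proposition~\ref{prop:basis} apply to every finite
$\Omega$, and we conclude as in the proof of Theorem~\ref{thm:lin}.

If $S$ is Noetherian, then (a) holds by Proposition~\ref{prop:fin}(1).
Conversely, let $S$ be finitely generated and satisfy (d). Let $\Omega$ consist
of $0$, addition, and the multiplications by the generators. Then
$K_\Omega=S$. By Lemma~\ref{lem:finite} and Proposition~\ref{prop:basis}, every
submodule of $S^k$ is finitely generated. Hence $S$ is Noetherian.
\end{proof}

\begin{corollary}\label{cor:order}
Let $S$ be naturally ordered, i.e.\ let the preorder $\le$ be antisymmetric.
Then the statements of Theorem~\ref{thm:semi} hold iff every finitely generated
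subsemiring of $S$ is finite.
\end{corollary}

\begin{proof}
If (d) holds, then $\approx$ is equality, so every $K_\Omega$ is finite by
Lemma~\ref{lem:finite}. Every finitely generated subsemiring has the form
$K_\Omega$. Conversely, if these subsemirings are finite, then every $x$
satisfies $x^N=x^i$ for some $i<N$.
\end{proof}

\begin{example}
\begin{enumerate}[label=(\arabic*)]
\item Commutative rings satisfy (d), since $x^2=(1+x)x+(-x)$. So do locally
finite semirings. These are the classical cases.
\item Adjoin a new zero to a commutative ring $R$, so that absence of a run is
distinguished from total weight $0$. The resulting semiring satisfies (d) by
the same equation. It is not a ring, and for $R=\mathbb Z$ it is not locally
finite. If $R$ is a finitely generated ring, this semiring is Noetherian.
\item By Corollary~\ref{cor:order}, the statements fail for $\mathbb N$, for
$\mathbb R_{\ge0}$, and for the tropical semirings.
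\end{enumerate}
\end{example}

\section{Conclusions and Future Work}

The hypotheses under which Ad\'amek, Milius and Urbat developed syntactic
monoids play different roles. Stability is necessary for existence whenever the
outputs are weakly terminal. In the presence of a factorization system it also
yields both classical constructions, so the restriction to varieties is not
needed for them. The closure assumptions on finitely presentable algebras are
necessary for arbitrary inputs. For finite alphabets and linear varieties,
finite generation of syntactic monoids is governed by the Cayley--Hamilton
property.

For non-linear varieties and finite alphabets we have only the criterion of
Proposition~\ref{prop:fin}. Theorem~\ref{thm:counter} shows that there even
periodicity of all endomorphisms of finitely generated free algebras is not
enough. The operation used in that counterexample is far from idempotent, and
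we do not know whether Theorem~\ref{thm:lin} extends to all commutative
varieties whose operations are idempotent. It also remains to find an analogue
of Theorem~\ref{thm:semi} for non-commutative semirings, where
Corollary~\ref{cor:strong} provides syntactic monoids in the category of
bimodules.

\end{document}
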